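\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Onsager matrices, sharp power bounds, and time-reversal symmetry for thermoelectric conductors with probes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inelastic scattering in a mesoscopic conductor is commonly modelled by B\"uttiker probes. In this paper, we determine the largest power that such a conductor can generate at a given efficiency. In linear response, we characterize the closure of the set of all Onsager matrices, both with and without time-reversal symmetry. As a consequence, the universal power bound conjectured by Brandner and Seifert is true, and it is sharp for every efficiency and every asymmetry. We then find the sharp bound for arbitrary temperature differences. Two probes already suffice to exceed Whitney's bounds for elastic conductors, which answers a question of Whitney, although his square-root law survives whenever the total number of channels is bounded. Near the Carnot efficiency, breaking time-reversal symmetry multiplies the optimal power by a factor that tends to exactly two.
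\end{abstract}

\section{Introduction}
A thermoelectric engine turns part of the heat flowing between two electronic reservoirs into electrical work. On small scales, such engines are usually described by Landauer--B\"uttiker scattering theory \cite{review}. Inelastic processes enter this theory through probes \cite{buttiker}, which are extra terminals that exchange no particles and no energy with the conductor on average. If the reservoirs have temperatures $T_1>T_2$, then the efficiency $\eta$ is at most the Carnot value $\eta_C=1-T_2/T_1$. The second law does not say how much power $P$ is available at a given efficiency.

For elastic conductors, that is, without probes, this problem was solved by Whitney \cite{whitney14,whitney15}. We use units in which $k_B=h=e=1$. For a conductor with $N$ channels, he obtained
\begin{equation}\label{whitney}
P\leq P_W=A_0\pi^2N(T_1-T_2)^2,\qquad
\frac{\eta}{\eta_C}\leq 1-A_1\sqrt{\frac{T_2P}{T_1P_W}}+O\Big(\frac{P}{P_W}\Big),
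\end{equation}
where $A_0\approx0.0321$ and $A_1\approx0.478$. He recovered the same square-root law for one probe in zero magnetic field.

When both probes and a magnetic field are present, the ratio $\xi$ of the two off-diagonal Onsager coefficients need not be 1. Benenti, Saito, and Casati \cite{bsc} observed that the second law then permits positive power at the Carnot efficiency. This was excluded for each fixed number of terminals in \cite{bss,bs13}. Brandner and Seifert \cite{bs15} subsequently conjectured, on numerical grounds, that in linear response and for any number of probes,
\begin{equation}\label{BS}
P\leq 4P_0\,\bar\eta\Big(1-\frac{\bar\eta}{\min\{1,\xi^2\}}\Big),\qquad
\bar\eta=\frac{\eta}{\eta_C},\qquad P_0=\frac{\pi^2}{12}N(T_1-T_2)^2.
\end{equation}
This bound is much weaker than \eqref{whitney}: we have $P_W\approx0.385P_0$, and the loss of efficiency is linear in $P$. Brandner and Seifert attributed the difference in maximal power to their numerical method and did not claim that their bound is tight. Whitney \cite[Section 1.3]{whitney16} then asked whether conductors with many probes can really violate his square-root law.

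Later work gave lower bounds on dissipation in terms of currents, for Markov processes \cite{sst} and for multi-terminal conductors \cite{bhs,potanina,bs25}. Bounds of this kind lead to trade-offs between power and efficiency, but they do not identify what conductors with probes can attain. For classical interacting gases, Luo et al.\ \cite{luo} showed that the classical analogue of \eqref{whitney} can be exceeded. To our knowledge, the optimal power in the probe model has remained unknown.

In this paper, we determine it. We first prove that the normalized Onsager matrices of conductors with probes are dense in the set
\begin{equation}\label{ball}
\{L\in\R^{2\times2}:\|2L-\Id\|\leq1\},
\end{equation}
and we give the corresponding result for any number of reservoirs (Theorem \ref{general}). The inclusion in \eqref{ball} is a short estimate of the type just mentioned, and the main point is the converse. It follows that \eqref{BS} is true and sharp (Theorem \ref{conjecture}). We also identify the smaller set obtained under time-reversal symmetry (Theorem \ref{symmetric}).

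For arbitrary $T_1>T_2$, we prove that the supremum of the power at efficiency $\eta$ is $N\Pi(\eta)$, where
\begin{equation}\label{Pi}
\Pi(\eta)=\frac{2\pi^2}{3}\,T_1(T_1+T_2)\,\frac{\eta(\eta_C-\eta)}{(2-\eta)^2}
\end{equation}
(Theorem \ref{nonlinear}). With time-reversal symmetry, the supremum is asymptotically half of this as $\eta\uparrow\eta_C$, and two probes are enough to violate both inequalities in \eqref{whitney} (Theorem \ref{half}). On the other hand, a conductor with $n$ channels in total always satisfies $P\leq Cn^3(\eta_C-\eta)^2$ (Theorem \ref{bounded}). Thus a square-root law holds at each fixed size, but not uniformly in the size.

Brandner and Seifert also proposed a refinement of their bound that depends on the number of terminals, and asked for an algebraic proof of it. They tested and stated it for an arbitrary nonnegative energy weight. We show that in this generality it fails from five terminals on (Proposition \ref{counter}). We do not decide whether this refinement holds for the Fermi weight itself.

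Several ingredients have classical antecedents. The upper bound in Theorem \ref{nonlinear} follows Pendry's argument for the entropy carried by one channel \cite{pendry}. The linear construction imitates the synthesis of networks from ideal transformers and gyrators \cite{belevitch} and the realization theorems for elastic networks \cite{ces,gmo}. We also use the nearly reversible energy filters of \cite{humphrey}. Our chains of probes resemble the cascade of circulators that Ries \cite{ries} proposed for absorbing radiation reversibly, and our two-probe engine is of Curzon--Ahlborn type \cite{ca}.

The remaining sections are arranged as follows. Section 2 introduces the model. Section 3 characterizes the Onsager matrices, and Section 4 applies the result to the Brandner--Seifert bound. Section 5 treats time-reversal symmetric conductors. Section 6 contains the results beyond linear response. One longer estimate is deferred to the appendix in Section 7.

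\section{Conductors with probes}
\begin{definition}
A \emph{conductor} consists of finitely many terminals $\alpha$, each with $N_\alpha$ channels, and a measurable family $\{S(E):E\in\R\}$ of unitary matrices indexed by the channels. Its transmission functions are $\tau_{\alpha\beta}=\sum_{i\in\alpha,j\in\beta}|S_{ij}|^2$. The conductor is \emph{time-reversal symmetric}, or simply \emph{symmetric}, if $S(E)^\top=S(E)$ for all $E$.
\end{definition}

Unitarity gives the sum rules
\begin{equation}\label{sumrule}
\sum_\beta\tau_{\alpha\beta}=\sum_\beta\tau_{\beta\alpha}=N_\alpha.
\end{equation}
Each terminal has a chemical potential $\mu_\alpha$ and a temperature $T_\alpha>0$. Put $f(x)=1/(1+e^x)$, $x_\alpha=(E-\mu_\alpha)/T_\alpha$, and $f_\alpha=f(x_\alpha)$. The particle, energy, and heat currents out of $\alpha$ are
\[
(I_\alpha,U_\alpha)=\int(1,E)\sum_\beta\tau_{\alpha\beta}(f_\alpha-f_\beta)\,dE,\qquad Q_\alpha=U_\alpha-\mu_\alpha I_\alpha.
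\]
By \eqref{sumrule}, the vectors $(I_\alpha,U_\alpha)$ sum to zero.

\begin{definition}
The terminals are divided into \emph{reservoirs} and \emph{probes}. A \emph{steady state} is a choice of all $(\mu_\alpha,T_\alpha)$ such that $I_\alpha=U_\alpha=0$ for every probe. An \emph{engine} is a conductor with two reservoirs $1,2$ and $N_1=N_2=N$, together with a steady state in which $T_1>T_2$ and $P=(\mu_2-\mu_1)I_1>0$. Its power is $P$ and its efficiency is $\eta=P/Q_1$.
\end{definition}

As in \cite{whitney14,bs15}, the temperatures $T_1,T_2$ are given, while the conductor and the voltage $\mu_2-\mu_1$ may be optimized.

Let $s(g)=-g\log g-(1-g)\log(1-g)$, and let $D(g\|g')$ be the relative entropy of two Bernoulli laws. Then
\begin{equation}\label{tangent}
x(g-f(x))=s(g)-s(f(x))+D(g\|f(x)).
\end{equation}
Together with \eqref{sumrule}, this gives the known formula for the entropy production rate (compare \cite{nenciu}):
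\begin{equation}\label{sigma}
\sigma:=-\sum_\alpha\frac{Q_\alpha}{T_\alpha}=\sum_{\alpha,\beta}\int\tau_{\alpha\beta}D(f_\beta\|f_\alpha)\,dE\geq0.
\end{equation}
For an engine, $Q_2=P-Q_1$. Hence $Q_1>0$, $0<\eta\leq\eta_C$, and
\begin{equation}\label{sigmaeta}
\sigma=Q_1(\eta_C-\eta)/T_2.
\end{equation}

We next linearize around an equilibrium $(\mu,T)$. Put $x=(E-\mu)/T$, $\rho=-f'=f(1-f)$, $d\nu=\rho(x)dx$, and $\varphi(x)=(1,\sqrt3x/\pi)^\top$, so that $\int\varphi\varphi^\top d\nu=\Id$. In terms of the potentials $u_\alpha=(\delta\mu_\alpha,\pi\delta T_\alpha/\sqrt3)$ and the currents $j_\alpha=(I_\alpha,\sqrt3Q_\alpha/(\pi T))$, we have $j=\Lambda u$ to first order, where
\begin{equation}\label{Lambda}
(\Lambda u)_\alpha=\int\varphi\sum_\beta\tau_{\alpha\beta}(\hat u_\alpha-\hat u_\beta)\,d\nu,\qquad \hat u_\alpha(x)=\ip{u_\alpha}{\varphi(x)}.
\end{equation}
The sum rules imply that
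\begin{equation}\label{dirichlet}
\ip{u}{\Lambda u}=\frac12\sum_{\alpha,\beta}\int\tau_{\alpha\beta}(\hat u_\alpha-\hat u_\beta)^2d\nu.
\end{equation}
We discard probes that are not connected, directly or through other probes, to any reservoir. By \eqref{dirichlet}, the probe block of $\Lambda$ then has a positive definite symmetric part. Thus the reservoir potentials determine the probe potentials.

\begin{definition}
The \emph{Onsager matrix} $Y$ of a conductor maps the reservoir potentials to the reservoir currents. Equivalently, it is the Schur complement of the probe block in $\Lambda$. For two reservoirs with $N$ channels each, the \emph{normalized Onsager matrix} $L\in\R^{2\times2}$ is defined by $j_1=-j_2=NL(u_1-u_2)$.
\end{definition}

We call $u$ \emph{constant} if all $u_\alpha$ are equal. Onsager matrices vanish on constants.

Our constructions are superpositions, that is, direct sums of scattering matrices on common terminals. Under superposition, channel numbers and transmission functions add. We need two building blocks. A \emph{ring} $\alpha_1\to\cdots\to\alpha_r\to\alpha_1$ uses one channel of each listed terminal and permutes these channels cyclically. A \emph{link} between $\alpha$ and $\beta$ has $\tau_{\alpha\beta}=\tau_{\beta\alpha}=c$, where $c\geq0$ is any bounded measurable function. For an integer $k\geq\sup c$, a link is realized by $k$ copies of the symmetric matrix
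\[
\begin{pmatrix}\sqrt{1-c/k}&\sqrt{c/k}\\ \sqrt{c/k}&-\sqrt{1-c/k}\end{pmatrix}.
\]

In \cite{bs15}, each probe has a single channel. The next lemma shows that this restriction makes no difference. Its proof uses Lyapunov's convexity theorem (see \cite[Theorem 5.5]{rudin} and its proof): for an integrable $h:\R\to\R^d$, the set $\{\int_Ah:A\text{ measurable}\}$ is compact and convex, and it equals $\{\int th:0\leq t\leq1\}$.

\begin{lemma}\label{single}
A probe with $k$ channels can be replaced by $k$ probes with one channel each, without changing the reservoir currents in a given steady state. The same can be done without changing the Onsager matrix. Time-reversal symmetry is preserved.
\end{lemma}

\begin{proof}
Label the channels of the probe by $i\in\mathbb Z/k\mathbb Z$, and let $h_i(E)\in\R^2$ be the density of the particle and energy currents out of channel $i$. By Lyapunov's theorem, there is a partition $A_0,\dots,A_{k-1}$ of $\R$ with $\int_{A_l}h_i=k^{-1}\int h_i$ for all $i,l$. For $E\in A_l$, relabel channel $i$ as $i+l$. This conjugates $S(E)$ by a permutation matrix, so symmetry is preserved. Since the $k$ channels have the same Fermi function, no other current changes. The new channel $i$ carries the current
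\[
\sum_l\int_{A_l}h_{i-l}=\frac1k\sum_l\int h_l=0.
\]
It can therefore be declared a separate probe. In linear response, we apply the same argument simultaneously to a basis of reservoir potentials.
\end{proof}

\section{Onsager matrices of conductors in a magnetic field}
In this section, we characterize the linear response of conductors on which no symmetry is imposed.

\begin{theorem}\label{general}
Fix $N_1,\dots,N_m\geq1$. A real $2m\times2m$ matrix $Y$ is a limit of Onsager matrices of conductors whose $m$ reservoirs have these channel numbers if and only if $Y$ vanishes on constants and
\begin{equation}\label{condition}
\ip{u}{Yu}\geq\sum_{\alpha=1}^m\frac{|(Yu)_\alpha|^2}{2N_\alpha},\qquad\forall u\in(\R^2)^m.
\end{equation}
In particular, the closure of the set of normalized Onsager matrices is \eqref{ball}.
\end{theorem}

We first solve the problem with no restriction on the channel numbers, and afterwards attach the reservoirs through long rings. Let $\mathcal K_k$ be the closure of the set of Onsager matrices of conductors with $k$ reservoirs and arbitrary channel numbers.

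Two operations will be used repeatedly. By superposition, $\mathcal K_k$ is closed under sums, and an element of $\mathcal K_l$ can be placed on any $l$ of the $k$ terminals. Moreover, if $Y\in\mathcal K_{k+l}$ and its block on the last $l$ terminals has a positive definite symmetric part, then the Schur complement of this block lies in $\mathcal K_k$. To see this, we turn the last $l$ reservoirs of the approximating conductors into probes and use the continuity of the Schur complement.

\begin{lemma}\label{transformer}
The set $\mathcal K_k$ contains every symmetric positive semidefinite matrix that vanishes on constants.
\end{lemma}

\begin{proof}
We identify symmetric matrices with quadratic forms. A link concentrated near $x_0$ approximates any nonnegative multiple of $\ip{\varphi(x_0)}{u_\alpha-u_\beta}^2$. The lines spanned by the vectors $\varphi(x_0)$ are dense among all lines. Thus the form $\ip{z}{u_\alpha-u_\beta}^2$ lies in $\mathcal K_k$ for each $z\in\R^2$. This settles the case $k\leq2$.

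For $k\geq3$, it suffices to obtain $(\sum_i\ip{z_i}{u_i})^2$ when $z_1+\cdots+z_k=0$. Put $v_i=z_1+\cdots+z_i$. By density, we may assume that $v_{i-1}$ and $z_i$ are linearly independent for $2\leq i\leq k-1$. Add terminals with potentials $h_2,\dots,h_{k-1}$, and set $h_1=u_1$ and $h_k=u_k$. Consider the $2k-3$ linear forms
\[
\ip{z_i}{u_i-h_i}\quad(2\leq i\leq k-1),\qquad \ip{v_i}{h_i-h_{i+1}}\quad(1\leq i\leq k-1).
\]
The sum of their squares lies in $\mathcal K_{2k-2}$, and their sum is $\sum_i\ip{z_i}{u_i}$. If $u=0$ and all of them vanish, then $h_2,h_3,\dots$ vanish in turn, by linear independence. Hence, at $u=0$, they map the $2k-4$ new variables bijectively onto the vectors in $\R^{2k-3}$ with sum zero. Minimizing the sum of squares over the new variables therefore gives
\[
\frac{1}{2k-3}\Big(\sum_i\ip{z_i}{u_i}\Big)^2.
\]
This minimum is the Schur complement. Rescaling the $z_i$ finishes the proof.
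\end{proof}

\begin{lemma}\label{passive}
The set $\mathcal K_k$ contains every matrix $K$ that vanishes on constants and satisfies $\ip{u}{Ku}\geq0$ for all $u$.
\end{lemma}

\begin{proof}
The symmetric part of $K$ is positive semidefinite and its quadratic form vanishes on constants. Thus both the symmetric and the skew part of $K$ vanish on constants. By Lemma \ref{transformer}, it is enough to obtain the bilinear form $\ell_1(u')\ell_2(u)-\ell_2(u')\ell_1(u)$, where $\ell_1,\ell_2$ are linear functionals vanishing on constants.

Let $r\geq3$ and $\theta=2\pi/r$. A ring on $r$ terminals has the matrix $R$ given by $(Rh)_i=h_i-h_{i-1}$, $i\in\mathbb Z/r\mathbb Z$. Define
\[
(Au)_i=u_1+\big(\ell_1(u)\cos i\theta+\ell_2(u)\sin i\theta\big)(1,0)^\top.
\]
The form $\lambda|h-Au|^2$ vanishes on constants, so it lies in $\mathcal K_{k+r}$ for $\lambda>0$. Add $R$ on the last $r$ terminals and eliminate them. The Schur complement is $\lambda A^\top(\lambda+R)^{-1}RA$, which tends to $A^\top RA$ as $\lambda\to\infty$. Thus $A^\top RA\in\mathcal K_k$. Writing $\ell_i=\ell_i(u)$ and $\ell_i'=\ell_i(u')$, we compute
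\[
\ip{Au'}{RAu}=\frac r2(1-\cos\theta)(\ell_1'\ell_1+\ell_2'\ell_2)+\frac r2\sin\theta\,(\ell_1'\ell_2-\ell_2'\ell_1).
\]
As $r\to\infty$, this tends to $\pi(\ell_1'\ell_2-\ell_2'\ell_1)$. It remains to rescale $\ell_1$.
\end{proof}

With these two lemmas at hand, we turn to the theorem.

\begin{proof}[Proof of Theorem \ref{general}]
By Bessel's inequality, the Cauchy--Schwarz inequality, and \eqref{sumrule},
\begin{equation}\label{bessel}
|j_\alpha|^2\leq\int\Big(\sum_\beta\tau_{\alpha\beta}(\hat u_\alpha-\hat u_\beta)\Big)^2d\nu
\leq N_\alpha\sum_\beta\int\tau_{\alpha\beta}(\hat u_\alpha-\hat u_\beta)^2d\nu.
\end{equation}
Divide by $2N_\alpha$, sum over $\alpha$, and use \eqref{dirichlet}. Since the probe currents vanish, we obtain \eqref{condition}.

Conversely, suppose that $Y$ satisfies the two conditions, and fix $r\geq2$. For each reservoir $\alpha$, take $r$ new terminals and $N_\alpha$ copies of the ring
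\[
\alpha\to(\alpha,1)\to\cdots\to(\alpha,r)\to\alpha.
\]
Let $\Lambda_0$ be the matrix \eqref{Lambda} of these rings. For $u\in(\R^2)^m$, put
\[
j=\frac{r}{r+1}Yu,\qquad y(u)_{\alpha,k}=u_\alpha-\frac{k}{rN_\alpha}j_\alpha,\qquad w(u)_{\alpha,k}=\frac{j_\alpha}{r}.
\]
Then $\Lambda_0(u,y(u))=(j,-w(u))$. Moreover, \eqref{condition} gives
\begin{equation}\label{positive}
\ip{y(u)}{w(u)}=\ip uj-\frac{r+1}{r}\sum_\alpha\frac{|j_\alpha|^2}{2N_\alpha}\geq0.
\end{equation}

The map $y$ is injective, because $u_\alpha=2y_{\alpha,1}-y_{\alpha,2}$. Let $H$ be the orthogonal projection onto its range, and define
\[
K_0=w\circ y^{-1}\circ H,\qquad K=K_0-K_0^\top(\Id-H).
\]
Then $Ky(u)=w(u)$. Taking $u$ constant shows that $K$ vanishes on constants. Also $\ip{h}{Kh}=\ip{Hh}{K_0h}\geq0$ by \eqref{positive}. By Lemma \ref{passive}, $K\in\mathcal K_{mr}$.

Superpose the rings with conductors on the $mr$ new terminals whose Onsager matrices tend to $K$, and declare these terminals to be probes. Reservoir $\alpha$ still has exactly $N_\alpha$ channels. The probe block of $\Lambda_0+K$ has a positive definite symmetric part, and $(\Lambda_0+K)(u,y(u))=(j,0)$. Thus the resulting Onsager matrices tend to $rY/(r+1)$. Letting $r\to\infty$ gives $Y$.

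Finally, for two reservoirs with $N$ channels each, \eqref{condition} reads $\ip{F}{LF}\geq|LF|^2$ for all $F\in\R^2$. This is equivalent to $\|2L-\Id\|\leq1$.
\end{proof}

\section{The Brandner--Seifert bound}
We now consider engines in linear response. Put $F=u_1-u_2$ and $J=LF$. Subscripts on $F$ and $J$ denote components. Then $F_2>0$, and
\[
P=-NF_1J_1,\qquad \bar\eta=-\frac{F_1J_1}{F_2J_2},\qquad 4P_0=NF_2^2,\qquad \xi=\frac{L_{12}}{L_{21}}.
\]
Positive power forces $L_{12}\neq0$. We set $\xi=\infty$ if $L_{21}=0$.

\begin{theorem}\label{conjecture}
In linear response, every engine satisfies \eqref{BS}. Conversely, let $\xi\in\R\setminus\{0\}$ and $0<\bar\eta<\min\{1,\xi^2\}$. Then there are engines with single-channel probes whose asymmetries tend to $\xi$, whose normalized efficiencies tend to $\bar\eta$, and whose powers tend to the right side of \eqref{BS}.
\end{theorem}

\begin{proof}
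By Theorem \ref{general},
\begin{equation}\label{heatonly}
\ip{F}{LF}\geq(LF)_2^2,\qquad\forall F\in\R^2.
\end{equation}
For an engine, $J_2>0$, and \eqref{heatonly} says that $(1-\bar\eta)F_2J_2\geq J_2^2$. Hence
\begin{equation}\label{parabola}
P=N\bar\eta F_2J_2\leq4P_0\bar\eta(1-\bar\eta).
\end{equation}
The time-reversed conductor $S^\top$ has the matrix $L^\top$. For finite $\xi$, we have $L^\top(F_1/\xi,F_2)^\top=(J_1/\xi,J_2)^\top$. Thus time reversal, combined with a change of voltage, acts on engines by
\begin{equation}\label{reverse}
(\xi,\bar\eta,P)\longmapsto(1/\xi,\ \bar\eta/\xi^2,\ P/\xi^2).
\end{equation}
Applying \eqref{parabola} to the reversed engine completes the proof of \eqref{BS}.

By \eqref{reverse} and a limit $|\xi|\downarrow1$, it suffices to prove sharpness for $|\xi|>1$. For $c\in(\bar\eta-1,\bar\eta)\setminus\{0\}$, put
\[
d=c+1-\bar\eta\in(0,1),\qquad a=c^2+d(1-d),\qquad b=2d\bar\eta-c.
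\]
Then $b-a=\bar\eta(1-\bar\eta)$. The ratio $b/c=2\bar\eta-1+2\bar\eta(1-\bar\eta)/c$ takes every value of modulus greater than 1, so we can arrange that $b/c=\xi$. For $0<t<1$ and $\delta>0$, let
\[
L=t\begin{pmatrix}a\delta^2&b\delta\\ c\delta&d\end{pmatrix}.
\]
For $v=(p/\delta,q)^\top$, we have
\[
\ip{v}{Lv}-|Lv|^2=td(1-d)(p+q)^2+t(1-t)(cp+dq)^2-t^2\delta^2(ap+bq)^2.
\]
Since $c\neq d$, this is nonnegative for all $p,q$ once $\delta$ is small. Thus $L$ lies in \eqref{ball}. At $F=F_2(-1/\delta,1)^\top$, it has asymmetry $\xi$, normalized efficiency $\bar\eta$, and power $4tP_0\bar\eta(1-\bar\eta)$. We apply Theorem \ref{general} and Lemma \ref{single}, and let $t\uparrow1$.
\end{proof}

Brandner and Seifert also allow a band edge and, more generally, any nonnegative energy weight \cite[Section IV]{bs15}. This amounts to using \eqref{Lambda} with $\varphi=(1,x)^\top$ and an arbitrary finite measure $\nu$ with a density, normalized by $\int x^2d\nu=1$. We call this a \emph{general weight}. The estimate \eqref{bessel} remains valid for the second component of $j_\alpha$. Hence \eqref{heatonly} and \eqref{BS} hold for every general weight, with $4P_0=NF_2^2$.

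The refinement proposed in \cite[Equation (16)]{bs15} for $n$ single-channel terminals is
\begin{equation}\label{refined}
(L_{12}-L_{21})^2\leq4\kappa\,(1-L_{22})\det L
\end{equation}
with $\kappa=\cos^2(\pi/n)$. The following result gives the best constant for general weights when $n\geq5$.

\begin{proposition}\label{counter}
Inequality \eqref{refined} holds with $\kappa=1$ for every conductor and every general weight. For each $n\geq5$ and each $\kappa<1$, it fails for some general weight and some conductor with $n$ single-channel terminals.
\end{proposition}

\begin{proof}
The determinant of the quadratic form $\ip{F}{LF}-(LF)_2^2$ is $(1-L_{22})\det L-(L_{12}-L_{21})^2/4$. The first claim thus follows from \eqref{heatonly}.

For the second claim, we may take $n=5$, since idle probes can be added. Let $\gamma>1$, $d=(1,-1,\gamma,-\gamma)$, and
\[
\nu=\tfrac12\delta_{-1}+\tfrac12\delta_1+\lambda\sum_{k=1}^4\delta_{\epsilon d_k}.
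\]
Let $S$ be the permutation $(1\,2)(3\,4)$ at $x=-1$, the cycle $1\to3\to2\to4\to1$ at $x=1$, and the transposition $(k\,5)$ at $x=\epsilon d_k$. We let $\epsilon\to0$ and then $\lambda\to\infty$. In the first limit $\int x^2d\nu\to1$, so the normalization has no effect.

Eliminating probe 5 leaves $\lambda$ times the squared distance from $(\hat u_k(\epsilon d_k))_{k\leq4}$ to the span of $(1,1,1,1)$ and $d$. Write $u_1=-u_2=F/2$, $u_3=g+v/2$, and $u_4=g-v/2$, and put $a=F_1+F_2$ and $b=v_1+v_2$. As $\epsilon\to0$, the bilinear form on the first four terminals tends to
\begin{align*}
&\tfrac12(F_2'-F_1')(F_2-F_1)+\tfrac12(v_2'-v_1')(v_2-v_1)+\tfrac14\big[a'(a+b)+b'(b-a)\big]\\
&\qquad+(g_1'+g_2')(g_1+g_2)+\lambda g_1'g_1+\frac{\lambda(v_1'-\gamma F_1')(v_1-\gamma F_1)}{2(1+\gamma^2)},
\end{align*}
where primes mark the test variables. Its block in $(g,v)$ is positive definite, and the probe equations give $g=0$.

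Letting $\lambda\to\infty$ imposes $v_1=\gamma F_1$ and $v_1'=\gamma F_1'$. The coefficient of $v_2'$ then gives $3v_2=(\gamma+1)F_1+F_2$, and the coefficients of $F_1',F_2'$ give
\[
L=\frac16\begin{pmatrix}4\gamma^2+5&-2\gamma-1\\ 2\gamma-1&5\end{pmatrix},\qquad
\frac{(L_{12}-L_{21})^2}{4(1-L_{22})\det L}=\frac{\gamma^2}{1+\gamma^2}.
\]
This exceeds $\kappa$ for large $\gamma$. The strict inequality persists for suitable finite $\lambda$ and $\epsilon>0$, and also after the atoms are replaced by narrow bumps on which $S$ is constant.
\end{proof}

\section{Onsager matrices of symmetric conductors}
We return to the Fermi weight. Let
\[
\mathcal Z=\Big\{\int_A\varphi\varphi^\top d\nu:A\subset\R\text{ measurable}\Big\}.
\]
By Lyapunov's theorem, $\mathcal Z$ is compact and convex, and it is the set of normalized Onsager matrices of conductors without probes. Inequalities between symmetric matrices are understood in the sense of quadratic forms.

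\begin{theorem}\label{symmetric}
The closure of the set of normalized Onsager matrices of symmetric conductors is
\[
\big\{L=L^\top:\ M\leq L\leq\tfrac12(\Id+M)\text{ for some }M\in\mathcal Z\big\}.
\]
Conductors with two probes already give a dense subset.
\end{theorem}

\begin{proof}
For a symmetric conductor, $\Lambda$ is symmetric. Hence $L=L^\top$, and $N\ip{F}{LF}$ is the minimum of \eqref{dirichlet} over the probe potentials. Let $M=N^{-1}\int\tau_{12}\varphi\varphi^\top d\nu\in\mathcal Z$. Keeping only the terms that join the two reservoirs gives $L\geq M$. Giving all probes the potential $(u_1+u_2)/2$ and using \eqref{sumrule} gives $L\leq M+\frac12(\Id-M)$. The set in the theorem is closed because $\mathcal Z$ is compact.

Conversely, replacing $(M,L)$ by $((1-\delta)M,(1-\delta)L+\delta\Id/4)$, we may assume that both inequalities are strict. Write $M=\int_A\varphi\varphi^\top d\nu$ and $B=\Id-M$. Then $0<L-M<B/2$, so
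\[
K=\big((L-M)^{-1}-2B^{-1}\big)^{-1}
\]
is positive definite. Take two probes $a,b$. Use the permutation $(1\,2)$ on $A$ and the permutation $(1\,a)(2\,b)$ off $A$, and superpose a link between $a$ and $b$ whose matrix $\int c\varphi\varphi^\top d\nu$ approximates $K$. Such links exist by the first step of the proof of Lemma \ref{transformer}. By the series and parallel laws, the Onsager matrix approximates $M+(2B^{-1}+K^{-1})^{-1}=L$. This treats $N=1$, and for general $N$ we superpose $N$ copies.
\end{proof}

\begin{corollary}
In linear response, the supremum of the power of symmetric engines lies between $P_0/2$ and $(P_0+P_W)/2\approx0.69P_0$. Without the symmetry, it equals $P_0$.
\end{corollary}

\begin{proof}
For a symmetric matrix $B\geq0$ with $B_{11}>0$, the maximal power is $P_0B_{12}^2/B_{11}\leq P_0B_{22}$. The lower bound follows by taking $M=0$ and $L=vv^\top/2$, where the unit vector $v$ tends to $(0,1)^\top$ and $v_1\neq0$. For the upper bound, write $L=(M+B)/2$ with $M\in\mathcal Z$ and $0\leq B\leq\Id$. At fixed $F$, the power is linear in $L$. It is at most $P_W$ for $M$, by \eqref{whitney}, and at most $P_0$ for $B$. The last claim follows from Theorem \ref{conjecture}.
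\end{proof}

\begin{remark}
By Theorem \ref{general}, a magnetic field allows every symmetric $L$ with $0\leq L\leq\Id$ as a limit, and these matrices already approach the power $P_0$. The gain from the field therefore does not require asymmetric Onsager coefficients.
\end{remark}

\section{Power and efficiency beyond linear response}
Throughout this section, $T_1>T_2>0$ are arbitrary. Write $f_{\mu,T}(E)=f((E-\mu)/T)$. We use the standard integrals $\int s(f_{\mu,T})\,dE=\pi^2T/3$ and
\begin{equation}\label{sommerfeld}
\int(1,E-\mu)(f_{\mu,T}-f_{\mu',T'})\,dE=\Big(\mu-\mu',\ \frac{\pi^2}{6}(T^2-T'^2)-\frac{(\mu-\mu')^2}{2}\Big).
\end{equation}

\subsection{The sharp bound for general conductors}
\begin{theorem}\label{nonlinear}
Every engine with efficiency $\eta$ satisfies $P\leq N\Pi(\eta)$, where $\Pi$ is given by \eqref{Pi}. Conversely, if $0<\eta<\eta_C$ and $0<P<N\Pi(\eta)$, then there is an engine with single-channel probes that has power $P$ and efficiency $\eta$. The maximum of $N\Pi$ is $P_0$, attained at $\eta=2\eta_C/(4-\eta_C)$.
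\end{theorem}

The construction needs two lemmas. We describe the state of a terminal by $y=(-\mu/T,1/T)$, which ranges over the open upper half-plane. Its Fermi function is $f_y(E)=f(\ip{y}{(1,E)})$.

\begin{lemma}\label{link}
If $\ip{y'-y}{w}>0$, then there is a link with $\int c(E)(1,E)(f_y-f_{y'})\,dE=w$.
\end{lemma}

\begin{proof}
The currents of all links form a convex cone in $\R^2$. Suppose that $z$ has a nonnegative inner product with each of them. Since $f$ is strictly decreasing,
\[
\ip{z}{(1,E)}\,\ip{y'-y}{(1,E)}\geq0,\qquad\forall E\in\R.
\]
Both factors are affine in $E$ and the second is not identically zero. Hence $z$ is a nonnegative multiple of $y'-y$. By duality, the closure of the cone is the half-plane $\ip{y'-y}{\cdot}\geq0$. A convex set in $\R^2$ contains the interior of its closure.
\end{proof}

\begin{lemma}\label{balance}
Consider terminals in states $y_1,\dots,y_m$, and vectors $w_k\in\R^2$ with $\sum_kw_k=0$ and $\sum_k\ip{y_k}{w_k}<0$. Then we can add two terminals and finitely many links, so that the links draw the current $(I,U)=w_k$ from terminal $k$ and no current from the new terminals.
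\end{lemma}

\begin{proof}
Choose distinct states $y_a,y_b$ such that no $y_k$ lies on the line through them. For $\epsilon>0$, we can then write $w_k=w_{ka}+w_{kb}$ with
\[
\ip{y_a-y_k}{w_{ka}}=\ip{y_b-y_k}{w_{kb}}=\epsilon.
\]
By Lemma \ref{link}, there are links carrying $w_{ka}$ from $k$ to $a$ and $w_{kb}$ from $k$ to $b$. It remains to carry $w=\sum_kw_{ka}=-\sum_kw_{kb}$ from $a$ to $b$. This is possible for small $\epsilon$, because
\[
\ip{y_b-y_a}{w}=-\sum_k\ip{y_k}{w_k}-2m\epsilon>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
For $0\leq q\leq T_1^2$, define the strictly concave function
\[
G(q)=\sqrt{T_1^2-q}+\sqrt{T_2^2+(1-\eta)q}-T_1-T_2.
\]
Let $t=2T_1(\eta_C-\eta)/(2-\eta)\in[0,T_1)$ and $q_\eta=t(2T_1-t)$. Then $(1-\eta)q_\eta=t(2T_2+t)$, so $G$ vanishes at $0$ and at $q_\eta$. When $\eta=\eta_C$, we have $q_\eta=0$ and $G'(0)=0$. In all cases, $G$ is positive on $(0,q_\eta)$ and negative beyond $q_\eta$. Moreover,
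\[
\Pi(\eta)=\frac{\pi^2}{6}\eta q_\eta=\frac{\pi^2}{3}t(T_1-T_2-t),
\]
which gives the last claim of the theorem.

We first prove the upper bound. Let $g_\alpha=N_\alpha^{-1}\sum_\beta\tau_{\alpha\beta}f_\beta$, and define $\theta_\alpha>0$ by $\int s(g_\alpha)\,dE=\pi^2\theta_\alpha/3$. Integrating \eqref{tangent} with $x=(E-\mu_\alpha)/\theta_\alpha$ gives $\int(E-\mu_\alpha)(g_\alpha-f_{\mu_\alpha,\theta_\alpha})\,dE\geq0$. Thus, by \eqref{sommerfeld},
\begin{equation}\label{pendry}
Q_\alpha=N_\alpha\int(E-\mu_\alpha)(f_\alpha-g_\alpha)\,dE\leq\frac{\pi^2}{6}N_\alpha(T_\alpha^2-\theta_\alpha^2).
\end{equation}
In particular, $\theta_\alpha\leq T_\alpha$ for every probe. The concavity of $s$ and \eqref{sumrule} give $\sum_\alpha N_\alpha\theta_\alpha\geq\sum_\alpha N_\alpha T_\alpha$. Hence $\theta_1+\theta_2\geq T_1+T_2$. Put $q=6Q_1/(\pi^2N)$. Applying \eqref{pendry} to the two reservoirs yields $G(q)\geq0$. Therefore $q\leq q_\eta$, that is, $P\leq N\Pi(\eta)$.

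We next construct the engine. By superposition, we may take $N=1$. Put $Q=P/\eta$ and $q=6Q/\pi^2$, so that $G(q)>0$. For a small $I>0$, set
\begin{equation}\label{states}
\begin{aligned}
\mu_1&=0,&\mu_1'&=-I,&T_1'^2&=T_1^2-q-3I^2/\pi^2,\\
\mu_2&=P/I,&\mu_2'&=\mu_2+I,&T_2'^2&=T_2^2+(1-\eta)q-3I^2/\pi^2.
\end{aligned}
\end{equation}
We choose $I$ so small that $T_1',T_2'>0$ and $T_1'+T_2'>T_1+T_2$.

For $\alpha=1,2$, take a ring $\alpha\to(\alpha,1)\to\cdots\to(\alpha,r)\to\alpha$. Let $(\mu_{\alpha,k},T_{\alpha,k})$ interpolate linearly between $(\mu_\alpha,T_\alpha)$ at $k=0$ and $(\mu_\alpha',T_\alpha')$ at $k=r$. By \eqref{sommerfeld}, the reservoir currents are $(I_1,U_1)=-(I_2,U_2)=(I,Q)$. They have the required power and efficiency.

The rings deliver to $(\alpha,k)$ the current $w_{\alpha,k}=\int(1,E)(f_{\alpha,k-1}-f_{\alpha,k})\,dE$. The sum of these currents telescopes to $(I_1,U_1)+(I_2,U_2)=0$. By \eqref{sommerfeld} again, as $r\to\infty$,
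\[
\sum_{\alpha,k}\ip{y_{\alpha,k}}{w_{\alpha,k}}
=\sum_{\alpha,k}\frac{1}{T_{\alpha,k}}\Big[\frac{\pi^2}{6}(T_{\alpha,k-1}^2-T_{\alpha,k}^2)+\frac{I^2}{2r^2}\Big]
\longrightarrow\frac{\pi^2}{3}(T_1+T_2-T_1'-T_2')<0.
\]
For large $r$, Lemma \ref{balance} provides links that draw off exactly these currents without touching the reservoirs. All other terminals then satisfy the probe conditions. Finally, we apply Lemma \ref{single}.
\end{proof}

\begin{remark}
In this construction, the voltage and the number of probes grow as $P\uparrow N\Pi(\eta)$. We do not assert that the nonlinear probe equations have a unique solution. The upper bounds in this section apply to every solution.
\end{remark}

\subsection{The effect of time-reversal symmetry}
Let $\Pi_s(\eta)$ be the supremum of $P/N$ over all symmetric engines with efficiency $\eta$.

\begin{theorem}\label{half}
Let $0<\eta<\eta_C$. Symmetric engines with two probes and efficiency $\eta$ attain every positive power below $N\Pi_2(\eta)$, where
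\[
\Pi_2(\eta)=\frac{\pi^2}{6}\,\frac{\eta\,[(1-\eta)^2T_1^2-T_2^2]}{(1-\eta)(2-\eta)}.
\]
Moreover,
\[
\lim_{\eta\uparrow\eta_C}\frac{\Pi_s(\eta)}{\Pi(\eta)}=\lim_{\eta\uparrow\eta_C}\frac{\Pi_2(\eta)}{\Pi(\eta)}=\frac12.
\]
\end{theorem}

\begin{remark}
Since $\Pi_2$ vanishes only linearly at $\eta_C$, the square-root law in \eqref{whitney} is violated for all $T_1>T_2$. The bound on the maximal power can also be violated. For instance, if $T_1=2T_2$, then $N\Pi_2(1/4)=\frac{10}{21}P_0>P_W$. By Lemma \ref{single}, both violations occur with single-channel probes as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{half}]
Take $N=1$, the states \eqref{states}, and $r=1$. The two rings are then transpositions, so they are symmetric. We need a link carrying $(I,Q)$ from the first probe to the second. By Lemma \ref{link}, it exists if
\[
\frac{Q-P-I^2}{T_2'}>\frac{Q+I^2}{T_1'}.
\]
This holds for small $I$ provided that $(1-\eta)^2(T_1^2-q)>T_2^2+(1-\eta)q$, which is the condition $P<\Pi_2(\eta)$. The first claim follows by superposition. As $\eta\uparrow\eta_C$, both $\Pi_2(\eta)/\eta$ and $\Pi(\eta)/(2\eta)$ are asymptotic to
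\begin{equation}\label{asymptotic}
\frac{\pi^2}{3}\,\frac{T_1^3}{T_1+T_2}\,(\eta_C-\eta).
\end{equation}
It remains to bound $Q_1/N$ asymptotically by \eqref{asymptotic}, uniformly over symmetric engines.

We use the elementary inequality
\begin{equation}\label{elementary}
(f(x)-f(x+z))(v-z)\leq\frac{v^2}{4}e^{|v|}\rho(x)1_{\{|z|\leq|v|\}}.
\end{equation}
Indeed, the left side equals $z(v-z)\rho(x+\theta z)$ for some $\theta\in[0,1]$. It is positive only if $z$ lies between $0$ and $v$, and $|(\log\rho)'|\leq1$.

For a symmetric conductor,
\[
\sigma=\sum_{\alpha<\beta}\int\tau_{\alpha\beta}(f_\alpha-f_\beta)(x_\beta-x_\alpha)\,dE,
\]
and all terms are nonnegative. Put $\kappa=2T_1(\eta_C-\eta)/T_2$, and assume that $\kappa\leq1/4$. Let $a_1=T_2/(T_1+T_2)$ and $a_2=1-a_1$. Since $Q_1/T_1\leq-Q_2/T_2$, equation \eqref{sigmaeta} gives
\begin{equation}\label{legendre}
\frac{\kappa Q_1}{2T_1}=\frac{\kappa Q_1}{T_1}-\sigma\leq\kappa a_1\frac{Q_1}{T_1}-\kappa a_2\frac{Q_2}{T_2}-\sigma.
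\end{equation}
Insert $Q_\alpha/T_\alpha=\int x_\alpha\sum_\beta\tau_{\alpha\beta}(f_\alpha-f_\beta)\,dE$, and drop the terms of $\sigma$ that join two probes.

A term joining reservoir $\alpha$ to a probe $p$ is $\tau_{\alpha p}$ times the left side of \eqref{elementary}, with $x=x_\alpha$, $z=x_p-x_\alpha$, and $v=\pm\kappa a_\alpha x_\alpha$. Since $\sum_p\tau_{\alpha p}\leq N$, these terms contribute at most
\[
\frac{N\kappa^2}{4}\sum_{\alpha=1,2}a_\alpha^2T_\alpha\int x^2e^{\kappa|x|}\rho(x)\,dx
=N\kappa^2\,\frac{\pi^2}{12}\,\frac{T_1T_2}{T_1+T_2}\,(1+O(\kappa)).
\]

The term joining the two reservoirs has the same form, with $x=x_1$, $z=x_2-x_1$, and $v=\kappa(x_1+a_2z)$. If $|z|\leq|v|$, then $|v|\leq2\kappa|x_1|$. Since $\rho(x)\leq e^{-|x|}$, the integrand is at most
\[
N\kappa^2x_1^2e^{-|x_1|/2}1_{\{|z|\leq2\kappa|x_1|\}}\leq CN\kappa^2e^{-|z|/(8\kappa)}
\]
for an absolute constant $C$. The function $z$ is affine in $E$ with slope $1/T_2-1/T_1$. Thus this term contributes $O(N\kappa^3)$, whatever the voltage is. Substituting both estimates into \eqref{legendre} bounds $Q_1/N$ by \eqref{asymptotic} times $1+O(\kappa)$, with constants depending only on $T_1$ and $T_2$.
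\end{proof}

\subsection{Conductors with a bounded number of channels}
The engines constructed above need more and more internal channels as $\eta\uparrow\eta_C$. Our last result shows that this is unavoidable, with or without a magnetic field. Its proof is given in the appendix.

\begin{theorem}\label{bounded}
There is a constant $C$, depending only on $T_1$ and $T_2$, such that every engine with $n=\sum_\alpha N_\alpha$ channels in total satisfies
\[
P\leq Cn^3(\eta_C-\eta)^2.
\]
\end{theorem}

\section{Appendix}
This section contains the proof of Theorem \ref{bounded}. As in \cite{bs13}, we decompose the transmission matrix into permutations. The idea is that a cycle can carry entropy from hot to cold channels with little dissipation only at energies where their occupations nearly agree. We begin with a pointwise estimate.

\begin{lemma}\label{fenchel}
There is an absolute constant $C_0$ such that for all $\lambda\geq8$, $x\in\R$, and $g\in[0,1]$,
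\[
s(g)-s(f(x))\leq\lambda D(g\|f(x))+\frac{C_0}{\lambda}e^{-3|x|/4}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the logarithmic moment generating function of a centered Bernoulli variable with parameter $f(x)$. The variational formula for relative entropy gives $t(g-f(x))\leq D(g\|f(x))+\psi(t)$. Since $\psi(0)=\psi'(0)=0$ and $\psi''(t)=\rho(x-t)$, we have $\psi(t)\leq\frac12t^2e^{|t|-|x|}$. Take $t=x/\lambda$, multiply by $\lambda$, and use \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Index the channels by $i,j$, and give each channel the parameters of its terminal. Fix $b\in(1/T_1,1/T_2)$ and let $V=\{i:1/T_i>b\}$. This set consists of the channels of reservoir 2 and those of some probes. By \eqref{tangent} and \eqref{sigma},
\begin{equation}\label{flux}
\int\sum_{i\in V}\sum_j|S_{ij}|^2\big(s(f_j)-s(f_i)\big)\,dE\geq-\frac{Q_2}{T_2}-\sigma=\frac{Q_1}{T_1}.
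\end{equation}
Fix $\lambda\geq8$, and put
\[
R_i=C_0\lambda^{-1}e^{-3|x_i|/4},\qquad B_{ij}=\{E:\lambda(f_i-f_j)^2<n^2R_i\}.
\]

By Birkhoff's theorem, the doubly stochastic matrix $(|S_{ij}(E)|^2)$ is a convex combination of permutation matrices. Let $\Gamma$ be a cycle of one of these permutations, and let $i^-$ be the predecessor of $i$ in $\Gamma$. Put
\[
A_\Gamma=\sum_{i\in\Gamma\cap V}\big(s(f_{i^-})-s(f_i)\big),\qquad D_\Gamma=\sum_{i\in\Gamma}D(f_{i^-}\|f_i).
\]
If $\Gamma\subset V$, then $A_\Gamma=0$. Otherwise, choose $j\in\Gamma\setminus V$. Pinsker's inequality and the Cauchy--Schwarz inequality give $(f_i-f_j)^2\leq nD_\Gamma$ for $i\in\Gamma$. Hence $R_i\leq\lambda D_\Gamma/n$ unless $E\in B_{ij}$. By Lemma \ref{fenchel}, in both cases,
\[
A_\Gamma\leq2\lambda D_\Gamma+\sum_{i\in\Gamma\cap V}\sum_{j\notin V}R_i1_{B_{ij}}.
\]
We sum over the cycles, average over the permutations, and integrate. By \eqref{flux},
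\begin{equation}\label{cut}
\frac{Q_1}{T_1}\leq2\lambda\sigma+\sum_{i\in V}\sum_{j\notin V}\int_{B_{ij}}R_i\,dE.
\end{equation}

Fix $i\in V$ and $j\notin V$. The function $z=x_i-x_j$ is affine in $E$ with slope $d_{ij}=1/T_i-1/T_j>0$. Since $|f_i-f_j|\geq(4e)^{-1}e^{-|x_i|}\min\{1,|z|\}$, on $B_{ij}$ we have
\[
\min\{1,|z|\}\leq ke^{5|x_i|/8},\qquad k=4e\sqrt{C_0}\,n/\lambda.
\]
Treating the cases $|z|\geq1$ and $|z|<1$ separately, we find that on $B_{ij}$,
\[
e^{-3|x_i|/4}\leq ke^{-|x_i|/8}+\min\{1,(k/|z|)^{6/5}\}.
\]
As $T_i<T_1$, it follows that
\[
\int_{B_{ij}}R_i\,dE\leq\frac{C_0k}{\lambda}\Big(16T_1+\frac{12}{d_{ij}}\Big).
\]

Now average \eqref{cut} over $b$, chosen uniformly in $(1/T_1,1/T_2)$. A pair $(i,j)$ occurs with probability at most $d_{ij}/(1/T_2-1/T_1)$. Therefore
\[
\frac{Q_1}{T_1}\leq2\lambda\sigma+\frac{C_1n^3}{\lambda^2},
\]
where $C_1$ depends only on $T_1$ and $T_2$.

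By Theorem \ref{nonlinear}, $\eta<\eta_C$. Let $\lambda=T_2/(4T_1(\eta_C-\eta))$, so that $2\lambda\sigma=Q_1/(2T_1)$ by \eqref{sigmaeta}. If $\lambda\geq8$, we obtain $P\leq Q_1\leq2T_1C_1n^3/\lambda^2$, as required. If $\lambda<8$, then $\eta_C-\eta>T_2/(32T_1)$, and the claim follows from $P\leq P_0$ and $N\leq n$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{review} G. Benenti, G. Casati, K. Saito, R. S. Whitney, Fundamental aspects of steady-state conversion of heat to work at the nanoscale. \emph{Phys. Rep.} 694 (2017), 1--124.
\bibitem{buttiker} M. B\"uttiker, Role of quantum coherence in series resistors. \emph{Phys. Rev. B} 33 (1986), 3020.
\bibitem{whitney14} R. S. Whitney, Most efficient quantum thermoelectric at finite power output. \emph{Phys. Rev. Lett.} 112 (2014), 130601.
\bibitem{whitney15} R. S. Whitney, Finding the quantum thermoelectric with maximal efficiency and minimal entropy production at given power output. \emph{Phys. Rev. B} 91 (2015), 115425.
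\bibitem{bsc} G. Benenti, K. Saito, G. Casati, Thermodynamic bounds on efficiency for systems with broken time-reversal symmetry. \emph{Phys. Rev. Lett.} 106 (2011), 230602.
\bibitem{bss} K. Brandner, K. Saito, U. Seifert, Strong bounds on Onsager coefficients and efficiency for three-terminal thermoelectric transport in a magnetic field. \emph{Phys. Rev. Lett.} 110 (2013), 070603.
\bibitem{bs13} K. Brandner, U. Seifert, Multi-terminal thermoelectric transport in a magnetic field: bounds on Onsager coefficients and efficiency. \emph{New J. Phys.} 15 (2013), 105003.
\bibitem{bs15} K. Brandner, U. Seifert, Bound on thermoelectric power in a magnetic field within linear response. \emph{Phys. Rev. E} 91 (2015), 012121.
\bibitem{whitney16} R. S. Whitney, Quantum coherent three-terminal thermoelectrics: maximum efficiency at given power output. \emph{Entropy} 18 (2016), 208.
\bibitem{sst} N. Shiraishi, K. Saito, H. Tasaki, Universal trade-off relation between power and efficiency for heat engines. \emph{Phys. Rev. Lett.} 117 (2016), 190601.
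\bibitem{bhs} K. Brandner, T. Hanazato, U. Seifert, Thermodynamic bounds on precision in ballistic multiterminal transport. \emph{Phys. Rev. Lett.} 120 (2018), 090601.
\bibitem{potanina} E. Potanina, C. Flindt, M. Moskalets, K. Brandner, Thermodynamic bounds on coherent transport in periodically driven conductors. \emph{Phys. Rev. X} 11 (2021), 021013.
\bibitem{bs25} K. Brandner, K. Saito, Thermodynamic uncertainty relations for coherent transport. arXiv:2502.07917 (2025).
\bibitem{luo} R. Luo, G. Benenti, G. Casati, J. Wang, Thermodynamic bound on heat-to-power conversion. \emph{Phys. Rev. Lett.} 121 (2018), 080602.
\bibitem{pendry} J. B. Pendry, Quantum limits to the flow of information and entropy. \emph{J. Phys. A} 16 (1983), 2161.
\bibitem{belevitch} V. Belevitch, \emph{Classical Network Theory}. Holden-Day, 1968.
\bibitem{ces} M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.
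\bibitem{gmo} F. Guevara Vasquez, G. W. Milton, D. Onofrei, Complete characterization and synthesis of the response function of elastodynamic networks. \emph{J. Elasticity} 102 (2011), 31--54.
\bibitem{humphrey} T. E. Humphrey, R. Newbury, R. P. Taylor, H. Linke, Reversible quantum Brownian heat engines for electrons. \emph{Phys. Rev. Lett.} 89 (2002), 116801.
\bibitem{ries} H. Ries, Complete and reversible absorption of radiation. \emph{Appl. Phys. B} 32 (1983), 153--156.
\bibitem{ca} F. L. Curzon, B. Ahlborn, Efficiency of a Carnot engine at maximum power output. \emph{Am. J. Phys.} 43 (1975), 22--24.
\bibitem{nenciu} G. Nenciu, Independent electron model for open quantum systems: Landauer--B\"uttiker formula and strict positivity of the entropy production. \emph{J. Math. Phys.} 48 (2007), 033302.
\bibitem{rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.
\end{thebibliography}

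\end{document}
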